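\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\Med}{\mathrm{Med}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cW}{\mathcal{W}}

\title{Median sets of cubical isometries by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this article, we give a short proof of Genevois' theorem that the median set of an isometry of a CAT(0) cube complex splits equivariantly as the product of a fixed factor, a median flat and a cube. A single argument produces the splitting for elliptic, loxodromic and inverting isometries, in finite or infinite dimension. It uses only the basic properties of hyperplanes, and it yields Haglund's axis theorem along the way.
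\end{abstract}

\tableofcontents

\section{Introduction}

Much of what is known about centralisers and solvable subgroups in nonpositive curvature comes from one fact: the minimising set of a hyperbolic isometry of a CAT(0) space splits off a line. An isometry of an infinite-dimensional CAT(0) cube complex can be parabolic for the CAT(0) metric, and then this fact says nothing. Genevois \cite{Gen} found a combinatorial substitute which is valid for all isometries, and he derived from it a flat torus theorem and restrictions on the actions of polycyclic groups and mapping class groups. Our purpose is to give a simpler proof of his result.

An \emph{axis} of an isometry $g$ is a bi-infinite combinatorial geodesic which $g$ translates non-trivially. One calls $g$ \emph{elliptic} when it has bounded orbits, \emph{loxodromic} when it has an axis, and \emph{inverting} when it is not elliptic and some power of $g$ \emph{inverts} a hyperplane, that is, exchanges its two sides.

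\begin{definition}[\cite{Gen}]\label{def:Med}
Let $g$ be an isometry of a CAT(0) cube complex $X$, let $\cQ$ be the set of hyperplanes inverted by some power of $g$, and let $\pi : X \to X/\cQ$ be the map collapsing them. A vertex $x$ belongs to the \emph{median set} $\Med(g)$ when
\begin{itemize}
\item $x$ lies in a $g$-invariant cube of least possible dimension, for $g$ elliptic;
\item $x$ lies on an axis of $g$, for $g$ loxodromic;
\item $\pi(x)$ lies on an axis of $g$ in $X/\cQ$, for $g$ inverting.
\end{itemize}
\end{definition}

The statement we prove is \cite[Theorem 1.3]{Gen}. Median flats are defined in Section~\ref{section:Flats}.

\begin{thm}[Genevois]\label{thm:Main}
Suppose that a group $G$ acts on a CAT(0) cube complex $X$ and that $g \in G$ generates a normal subgroup. The set $\Med(g)$ is a $G$-invariant median subalgebra of $X$. There are median algebras $T,F,Q$, each with an action of $G$, and a $G$-equivariant isomorphism $\Med(g) \to T \times F \times Q$ with the following properties.
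\begin{itemize}
\item Every point of $T$ is fixed by $g$.
\item If $g$ is elliptic, $F$ is a point. If not, $F$ is a median flat, and $g$ acts on it as a translation of length $\lim_{n \to + \infty} d(x,g^nx)/n>0$.
\item $Q$ is a cube of finite dimension $|\cQ|$. This number is zero when $g$ is loxodromic, and it is the least dimension of a $g$-invariant cube when $g$ is elliptic.
\end{itemize}
\end{thm}

The idea can be seen on the isometry $(t,s,q) \mapsto (-t,s+1,1-q)$ of $\mathbb{R} \times \mathbb{R} \times [0,1]$. Every orbit of vertices jumps back and forth across the hyperplane $q=1/2$, and every orbit passes through each hyperplane $s=n+1/2$. These crossings cannot be avoided. The crossings of the hyperplanes $t=n+1/2$ can be avoided, and the vertices whose orbits avoid them form the median set $\{t=0\}$.

In general, we call a vertex \emph{straight} if its orbit crosses each hyperplane outside $\cQ$ at most once. We sort the hyperplanes into three families as in the example, and the three coordinates of a straight vertex record its position relative to each family. To find straight vertices, we take a long segment of any $g$-invariant path and let its vertices vote for a side of each hyperplane. The outcome is a straight vertex. The hyperplanes of $\cQ$ all produce ties, and the ways of breaking these ties form the cube $Q$. Finally, $F$ sits in a grid $\Z^\ell$, where $g$ acts by adding $(1, \ldots, 1)$.

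\paragraph{Comparison to the original proof.} In \cite{Gen}, the splitting is constructed separately for the three types of isometries. The elliptic case uses the fixed cube theorem and projections between cubes. The loxodromic case uses Haglund's work \cite{Hag}, limits of orbits in the Roller compactification, and a surgery on axes to bound the dimension of $F$. The inverting case is reduced to the loxodromic one by means of carriers and further projections. Each time, an inverse of the splitting is computed in order to check that the action is diagonal. These steps are all absent below. The splitting is constructed once, and the action is diagonal because $G$ preserves the three families. The fixed cube theorem for $\langle g \rangle$ and Haglund's axis theorem become consequences of the proof (Corollary~\ref{cor:Haglund}).

\paragraph{Other related work.} The closest approach is Fioravanti's \cite{Fio}. For actions on median algebras of finite rank, he sorts halfspaces by their dynamics and obtains cores and product splittings. When $\cQ$ is empty, our set of straight vertices is his \emph{minimal set}. His proof that it is non-empty relies on finite rank, and here the vote takes its place. Haettel \cite{Hae} showed that, in dimension at most $D$, the minimising set of $g^{D!}$ is median when $g$ is loxodromic. Obtaining products from partitions of the hyperplanes is standard \cite[Lemma 2.5]{CS}, and Cornulier \cite[Section 6]{Cor} studies cyclic and abelian groups one orbit of walls at a time. The majority rule in median graphs is classical \cite{BB}, as is its use to find a cube invariant under a group with a finite orbit; see \cite{BV, Rol} and the account in \cite[\S 4]{GenNote}. What we add to it is a window sliding along an invariant path, which makes it work for unbounded orbits. A different second proof of Haglund's theorem, based on the CAT(0) flat torus theorem, is due to Woodhouse \cite{Woo}.

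\paragraph{Organisation of the article.} Section~\ref{section:Pre} lists the standard facts that we assume. Section~\ref{section:Flats} contains a criterion for recognising median flats. Theorem~\ref{thm:Main} is proved in Section~\ref{section:Med}, and the classification of isometries is deduced in Section~\ref{section:App}.

\section{Preliminaries}\label{section:Pre}

\subsection{Cube complexes, hyperplanes, quotients}

We identify a CAT(0) cube complex $X$ with its set of vertices, and $d$ is the graph metric of the one-skeleton. A hyperplane partitions $X$ into two \emph{halfspaces}, also called its \emph{sides}. We write $\cW(x,y)$ for the set of hyperplanes separating $x$ from $y$.

\begin{thm}[\cite{Sag, Rol, Che, Nic}]\label{thm:Basic}
The following hold in every CAT(0) cube complex.
\begin{itemize}
\item[(i)] We have $d(x,y)=|\cW(x,y)|$, and the geodesics are the paths which cross no hyperplane twice. In particular, halfspaces are convex.
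\item[(ii)] The median $\mu(x,y,z)$ lies in a halfspace exactly when at least two of $x,y,z$ do.
\item[(iii)] Select one side of each hyperplane. If the selected halfspaces pairwise intersect, and if all but finitely many of them contain some given vertex, then exactly one vertex lies in all of them.
\item[(iv)] A $k$-cube is crossed by exactly $k$ hyperplanes, and every subgraph isomorphic to the one-skeleton of $[0,1]^k$ is the one-skeleton of a $k$-cube.
\end{itemize}
\end{thm}

For a set of hyperplanes $\cJ$, the \emph{cubical quotient} $X/\cJ$ is the CAT(0) cube complex dual to the hyperplanes outside $\cJ$ \cite{CN, Nic}. It comes with a map $\pi : X \to X/\cJ$, and taking pre-images of sides gives a bijection from its hyperplanes to the hyperplanes of $X$ outside $\cJ$. An isometry preserving $\cJ$ acts on $X/\cJ$ and commutes with $\pi$. For $\cJ= \emptyset$, one recovers $X$.

\subsection{Median algebras}

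The median algebras we meet are subsets of products of two-element sets which are closed under the coordinatewise majority operation $\mu$. The \emph{interval} between $p$ and $q$ is $I(p,q)=\{r \mid \mu(p,q,r)=r\}$. A subset is \emph{convex} if it contains the interval between any two of its points, and a \emph{wall} is a partition into two non-empty convex subsets.

A median algebra $Y$ with finite intervals is \emph{discrete}. It is then the vertex set of a CAT(0) cube complex whose hyperplanes are the walls of $Y$ \cite{Rol, Nic}, and the \emph{dimension} and the \emph{intrinsic metric} of $Y$ are those of this complex. A point of the \emph{Roller boundary} of $Y$ is a selection of one side of each wall such that the selected sides pairwise intersect but have no common point. A point of $Y$ lies in the interval between two such selections if it belongs to every side selected by both.

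\section{Median flats}\label{section:Flats}

Following \cite{Gen}, a non-empty discrete median algebra is a \emph{median flat} if it has finite dimension and lies in the interval between two points of its Roller boundary. We view $\Z^\ell$ as the vertex set of the standard cubulation of $\mathbb{R}^\ell$, and we put $\mathbf{1}=(1, \ldots, 1)$.

\begin{lemma}\label{lem:Flat}
Let $\ell \geq 1$ and let $F \subset \Z^\ell$ be a median subalgebra. Assume that $F$ contains an edge-path $(p_n)_{n \in \Z}$ of $\Z^\ell$ with $p_{n+\ell}=p_n+\mathbf{1}$ for all $n$. Then $F$ is a median flat, its intrinsic metric is induced by that of $\Z^\ell$, and $(p_n)$ is a geodesic.
\end{lemma}

\begin{proof}
Any $\ell$ consecutive steps of the path increase all $\ell$ coordinates by one, so no step decreases a coordinate. Hence the path is a geodesic of $\Z^\ell$ which crosses all the hyperplanes, one at a time. The hyperplanes of $\Z^\ell$ therefore induce pairwise distinct walls of $F$.

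There are no other walls, by the usual closest pair argument (compare \cite[Section~2.5]{Gen}). Given a wall $\{A,B\}$, choose $a \in A$ and $b \in B$ as close as possible in $\Z^\ell$, and a hyperplane $J$ separating them. For $p \in A$, the point $\mu(a,b,p)$ belongs to $A$ by convexity and lies on a geodesic from $a$ to $b$, so it equals $a$. Thus $p$ is on the same side of $J$ as $a$. Likewise $B$ is on the side of $b$, so $J$ induces $\{A,B\}$.

It follows that the two metrics agree. Two walls coming from the same coordinate are nested, so they do not cross a common cube, and $\dim F \leq \ell$. Each set $\{u \in F \mid u_i>m\}$, where $1 \leq i \leq \ell$ and $m \in \Z$, contains $p_n$ for all large $n$, and no point lies in all of them. So these sets form a point of the Roller boundary, and symmetrically so do their complements. No side is selected by both points, so the interval between them contains $F$.
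\end{proof}

\section{Median sets of isometries}\label{section:Med}

Throughout this section, $g$ is an arbitrary isometry of a CAT(0) cube complex $X$. We define the set $M$ of straight vertices, show that it is non-empty, split it, and then identify it with $\Med(g)$.

\subsection{Straight vertices}

The \emph{orbit} of $x$ is the sequence $(g^nx)_{n \in \Z}$. A sequence of vertices \emph{crosses} a hyperplane \emph{at time $n$} if the hyperplane separates its terms of indices $n$ and $n+1$.

\begin{definition}
We sort the hyperplanes of $X$ as follows.
\begin{itemize}
\item $\cQ$ consists of those inverted by a power of $g$.
\item $\cF$ consists of those $J$ whose two sides can be named $J^-,J^+$ so that, for each vertex $x$, we have $g^{-n}x \in J^-$ and $g^nx \in J^+$ for all large $n$.
\item $\cT$ consists of all the others.
\end{itemize}
A vertex is \emph{straight} if its orbit crosses each hyperplane outside $\cQ$ at most once. We denote by $M$ the set of straight vertices.
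\end{definition}

If $g^m$ inverts $J$, the vertices $g^{km}x$ alternate between the sides of $J$ as $k$ runs through $\Z$. Hence:

\begin{fact}\label{fact:Q}
For every vertex $x$, each side of a hyperplane of $\cQ$ contains $g^nx$ for infinitely many positive $n$ and infinitely many negative $n$.
\end{fact}

In particular, the three families are disjoint. They are $\langle g \rangle$-invariant, as is $M$, and $(gJ)^+=g(J^+)$ for $J \in \cF$. Let $\cD$ be the $\langle g \rangle$-invariant set of halfspaces formed by both sides of each $J \in \cT$ and the side $J^+$ of each $J \in \cF$.

\begin{lemma}\label{lem:Straight}
For a vertex $x$, the following are equivalent:
\begin{itemize}
\item[(1)] $x$ is straight;
\item[(2)] the orbit of $x$ crosses no hyperplane of $\cT$, and it crosses each $J \in \cF$ exactly once, from $J^-$ to $J^+$;
\item[(3)] every halfspace of $\cD$ which contains $x$ contains $gx$.
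\end{itemize}
\end{lemma}

\begin{proof}
Since $\cD$ is $\langle g \rangle$-invariant, (3) says that the orbit of $x$ never leaves a halfspace of $\cD$ as time increases. This is equivalent to (2), which implies (1).

To deduce (2) from (1), it is enough to show that a hyperplane $J$ crossed exactly once by the orbit of $x$ belongs to $\cF$. The translates $g^nJ$ are pairwise distinct, since otherwise the set of crossing times would be periodic. For any vertex $y$, the hyperplane $J$ separates $g^nx$ from $g^ny$ exactly when $g^{-n}J \in \cW(x,y)$, hence for only finitely many $n$. So the orbit of $y$ begins and ends on the same sides of $J$ as the orbit of $x$, and $J \in \cF$.
\end{proof}

\begin{cor}\label{cor:Median}
The set $M$ is closed under medians. If $x \in M$, then $M$ contains every geodesic from $x$ to $gx$.
\end{cor}

\begin{proof}
We check (3). Let $D \in \cD$ and $x,y,z \in M$. If $D$ contains $\mu(x,y,z)$, it contains two of $x,y,z$, hence two of $gx,gy,gz$, hence $g \mu(x,y,z)$. If $D$ contains a vertex $w$ of a geodesic from $x$ to $gx$, then it contains $x$ or $gx$, because its complement is convex. In both cases it contains $gx$ and $g^2x$, and so $gw$ by convexity.
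\end{proof}

\subsection{The vote}

\begin{prop}\label{prop:Vote}
The set $\cQ$ is finite. For every choice of one side of each hyperplane of $\cQ$, some straight vertex lies in all the chosen sides. In particular, $M \neq \emptyset$.
\end{prop}

\begin{proof}
Call the chosen sides \emph{preferred}. In each $\langle g \rangle$-orbit of hyperplanes outside $\cQ$, pick a side $D$ of one hyperplane and declare the halfspaces $g^kD$ preferred as well. As no power of $g$ inverts these hyperplanes, every hyperplane now has exactly one preferred side.

\medskip \noindent
\emph{The voters.} Join some vertex to its image under $g$ by a path, and concatenate the translates of this path. We obtain a sequence $(x_n)_{n \in \Z}$ and an integer $L \geq 1$ such that $d(x_n,x_{n+1}) \leq 1$ and $gx_n=x_{n+L}$ for all $n$. We claim that there is an $N \geq 1$ such that every hyperplane has a side $D$ satisfying one of the conditions
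\begin{itemize}
\item[(a)] for all $n \in \Z$, if $x_n \in D$ then $x_{n+N} \in D$;
\item[(b)] $x_n \notin D$ for fewer than $N/2$ integers $n$.
\end{itemize}
Consider first a single hyperplane $J$. If $g^mJ=J$ for some $m \geq 1$, then (a) holds for either side whenever $2mL$ divides $N$. Otherwise $(x_n)$ crosses $J$ at most $L$ times, because crossings at times $n$ and $n+kL$ force $g^kJ=J$. Let $D$ be the side containing $x_n$ for all large $n$. Then, for every large $N$, condition (a) holds if the sequence begins outside $D$, and (b) holds if it begins inside $D$.

Both conditions are unchanged when $D$ is replaced with $gD$. The sequence crosses at most $L$ orbits of hyperplanes, and the hyperplanes it does not cross satisfy (a) for every $N$. So a sufficiently large and divisible $N$ works for all hyperplanes at once.

\medskip \noindent
\emph{The election.} A halfspace receives one vote for each $n \in \{1, \ldots, N\}$ such that it contains $x_n$. For each hyperplane, elect the side with more votes, or the preferred side in case of a tie.

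Suppose that two elected halfspaces are disjoint. Each has at least $N/2$ votes, so together they contain all the voters. Some two consecutive voters then lie one in each halfspace, and are separated by two distinct hyperplanes. This is impossible, so the elected halfspaces pairwise intersect. Only finitely many hyperplanes separate two voters, and the elected side of any other hyperplane contains $x_1$. By Theorem~\ref{thm:Basic}(iii), some vertex $z$ lies in all the elected halfspaces.

\medskip \noindent
\emph{The outcome.} Let $J$ be a hyperplane, let $D$ be a side of $J$ satisfying (a) or (b), and put
$$v(t)= | \{ n \mid t<n \leq t+N, \ x_n \in D \} | \qquad (t \in \Z).$$
Under (a) the function $v$ is non-decreasing, and under (b) it always exceeds $N/2$. The halfspace $g^{-k}D$ receives $v(kL)$ votes, and it is elected exactly when $g^kz \in D$.

If $J \notin \cQ$, then either all the $g^{-k}D$ are preferred or none is. So, under either condition, the election of $g^{-k}D$ implies that of $g^{-k-1}D$. The orbit of $z$ therefore never leaves $D$, and it crosses $J$ at most once. Thus $z$ is straight.

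If $J$ is inverted by $g^m$ with $m \geq 1$, then $v(t+mL)=N-v(t)$ for all $t$. This rules out (b). Hence $v(0) \leq v(mL) \leq v(2mL)=v(0)$, which gives $v(0)=N/2$. The vote on $J$ is tied, so $z$ lies on its preferred side. Moreover $J$ separates two voters, so $\cQ$ is finite.
\end{proof}

\subsection{The three factors}

For a vertex $x$ and a family $\cJ \in \{\cT,\cF,\cQ\}$, let $x_\cJ$ be the function assigning to each $J \in \cJ$ its side containing $x$. This is a point in a product of two-element sets, and $x \mapsto x_\cJ$ preserves medians by Theorem~\ref{thm:Basic}(ii). Let $T$, $F$ and $Q$ be the images of $M$ under these three maps. They are median algebras by Corollary~\ref{cor:Median}.

If an isometry $h$ preserves $M$ and $\cJ$, then $(hx)_\cJ$ is the function $J \mapsto h ( x_\cJ(h^{-1}J) )$, which depends only on $x_\cJ$. So the formula
\begin{equation}\label{eq:Action}
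h \cdot x_\cJ = (hx)_\cJ
\end{equation}
defines an action of the group of such isometries on the corresponding factor, by median automorphisms.

\begin{prop}\label{prop:Product}
The map $\Phi : x \mapsto (x_\cT,x_\cF,x_\cQ)$ is an isomorphism of median algebras $M \to T \times F \times Q$. The isometry $g$ fixes every point of $T$, and $Q$ is a cube of finite dimension $|\cQ|$.
\end{prop}

\begin{proof}
The assertions about $T$ and $Q$ follow from Lemma~\ref{lem:Straight}(2) and Proposition~\ref{prop:Vote}. The map $\Phi$ preserves medians, and it is injective because distinct vertices are separated by a hyperplane.

For surjectivity, let $x,y,z \in M$, and select the sides given by $x_\cT$, $y_\cF$ and $z_\cQ$. All but finitely many contain $x$. Two selected sides from the same family meet at $x$, $y$ or $z$. Two from different families meet along the orbit of $x$: a side selected for $\cT$ contains the whole orbit, any side for $\cF$ contains a forward or backward tail of it, and any side for $\cQ$ meets every such tail by Fact~\ref{fact:Q}. So Theorem~\ref{thm:Basic}(iii) gives a vertex $w$ with $w_\cT=x_\cT$, $w_\cF=y_\cF$ and $w_\cQ=z_\cQ$. As the families are $\langle g \rangle$-invariant, the orbit of $w$ crosses the hyperplanes of $\cT$ when that of $x$ does, and the hyperplanes of $\cF$ when that of $y$ does. Hence $w \in M$.
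\end{proof}

\begin{prop}\label{prop:F}
The number $\ell$ of $\langle g \rangle$-orbits in $\cF$ is finite and equal to $\lim d(x,g^nx)/n$. If $\ell=0$, then $g$ is elliptic and $F$ is a point. If $\ell \geq 1$, then $F$ is a median flat, and each of its points lies on a geodesic of $F$ which $g$ translates by $\ell$.
\end{prop}

\begin{proof}
For $x \in M$ and $J \in \cF$, let $-f_J(x)$ be the unique time at which the orbit of $x$ crosses $J$. Equivalently, $f_J(x)$ is the unique $n$ such that $g^nJ \in \cW(x,gx)$. So $\cW(x,gx)$ contains exactly one hyperplane from each orbit in $\cF$, and $\ell$ is finite because $M \neq \emptyset$. By Lemma~\ref{lem:Straight}(2),
$$n \ell \leq d(x,g^nx) \leq n \ell + |\cQ| \qquad (n \geq 0).$$
This gives the limit, which does not depend on the vertex $x \in X$, and it settles the case $\ell=0$.

Now let $\ell \geq 1$, choose representatives $J_1, \ldots, J_\ell$ of the orbits in $\cF$, and consider the map $f=(f_{J_1}, \ldots, f_{J_\ell}) : M \to \Z^\ell$. By definition,
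$$x \in g^nJ_i^+ \iff f_{J_i}(x)>n, \qquad \text{and} \qquad f(gx)=f(x)+\mathbf{1}.$$
The equivalence matches the hyperplanes of $\cF$ bijectively with those of $\Z^\ell$. It shows that $f(x)$ and $x_\cF$ determine each other and that $f$ preserves medians. So we may identify $F$ with the median subalgebra $f(M)$ of $\Z^\ell$, on which $g$ acts by adding $\mathbf{1}$.

For $x \in M$, a geodesic from $x$ to $gx$ stays in $M$ by Corollary~\ref{cor:Median}, and it crosses $\ell$ hyperplanes of $\cF$, one at a time. After repetitions are deleted, its image under $f$ is an edge-path of length $\ell$ from $f(x)$ to $f(x)+\mathbf{1}$. Apply Lemma~\ref{lem:Flat} to the concatenation of the $\langle g \rangle$-translates of this path.
\end{proof}

\subsection{Proof of the theorem}

\begin{lemma}\label{lem:Identify}
If $g$ is elliptic, then the least dimension of a $g$-invariant cube is $|\cQ|$, and $M$ is the union of the invariant cubes of this dimension. Otherwise, $M$ is the pre-image under $\pi : X \to X/\cQ$ of the union of the axes of $g$ in $X/\cQ$.
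\end{lemma}

\begin{proof}
Suppose that $g$ is elliptic. Then $\cF= \emptyset$ by Proposition~\ref{prop:F}, and $M \cong T \times Q$. Each fibre $\{t\} \times Q$ is $g$-invariant. Its vertices realise all the choices of sides for $\cQ$ and are separated by no other hyperplane, so they span a $|\cQ|$-cube of $X$ by Theorem~\ref{thm:Basic}(i) and (iv). Conversely, an invariant cube is crossed by every hyperplane of $\cQ$, by Fact~\ref{fact:Q}. So its dimension is at least $|\cQ|$. In case of equality, no other hyperplane crosses it, and its vertices are straight.

Suppose that $g$ is not elliptic, so that $\ell \geq 1$. A vertex $x$ is straight exactly when the orbit of $\pi(x)$ crosses each hyperplane of $X/\cQ$ at most once. This holds if $\pi(x)$ lies on an axis. Conversely, if it holds, take a geodesic from $\pi(x)$ to $g \pi(x)$, which has length $\ell$, and concatenate its translates. The resulting path crosses each hyperplane as many times as the orbit does, so it is an axis through $\pi(x)$.
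\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}.]
If $g$ is loxodromic, then Fact~\ref{fact:Q}, applied to a vertex of an axis, shows that $\cQ= \emptyset$, and so $X/\cQ=X$. Lemma~\ref{lem:Identify} therefore gives $M=\Med(g)$ in all three cases of Definition~\ref{def:Med}, together with the stated values of $|\cQ|$.

Next, the sets $\cT,\cF,\cQ,M$ do not change when $g$ is replaced with another generator of $\langle g \rangle$. If $g$ has infinite order, the only other generator is $g^{-1}$, and the definitions are symmetric. If $g$ has finite order, then $\cF$ is empty, $\cQ$ depends only on $\langle g \rangle$, and $x \in M$ means that no hyperplane outside $\cQ$ separates two points of $\langle g \rangle x$. An element $h \in G$ carries the four sets attached to $g$ to those attached to the generator $hgh^{-1}$, so it preserves them. Hence \eqref{eq:Action} defines actions of $G$ on $T$, $F$ and $Q$ for which $\Phi$ is equivariant.

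The remaining assertions are Corollary~\ref{cor:Median} and Propositions~\ref{prop:Product} and~\ref{prop:F}.
\end{proof}

\section{An application}\label{section:App}

We have not assumed that invariant cubes or axes exist, so we recover the classification of isometries. The first assertion below is the cyclic case of the fixed cube theorem \cite{BV, Rol}, and the second is Haglund's theorem \cite{Hag}.

\begin{cor}\label{cor:Haglund}
Let $g$ be an isometry of a CAT(0) cube complex. If $g$ has bounded orbits, it stabilises a cube. If $g$ has unbounded orbits and none of its powers inverts a hyperplane, it has an axis.
\end{cor}

\begin{proof}
The set $M$ is non-empty by Proposition~\ref{prop:Vote}. Both assertions now follow from Lemma~\ref{lem:Identify}.
\end{proof}

\end{document}
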